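\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\HH}{\mathrm H}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\BK}{\overline{\mathcal{BK}}}

\title[Ample uniruled divisors on varieties of $\OG_6^s$-type]
{Ample uniruled divisors on varieties of $\OG_6^s$-type via the exceptional divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Bertini--Grossi: on a locally trivial
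deformation of O'Grady's singular sixfold, every polarization has a multiple
represented by a uniruled divisor. In Picard rank one the divisor is obtained
from the exceptional divisor of the symplectic resolution, by Pell's equation
or by fibrewise multiplication. The general case is a limit of this one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
O'Grady \cite{OG03} constructed a six-dimensional irreducible holomorphic
symplectic (\emph{ihs}) manifold by resolving a singular moduli space $K_6$ of
sheaves on an abelian surface. Deformations of the resolution are said to be of
\emph{$\OG_6$-type}. The space $K_6$ is a \emph{primitive symplectic variety} in
the sense of Bakker--Lehn \cite{BL22}, and its locally trivial deformations are
said to be of \emph{$\OG_6^s$-type}.

\subsection{Rational curves on primitive symplectic varieties}
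Every ample linear system on a K3 surface has a member whose components are
rational \cite{MM83}. In higher dimension one asks for a uniruled divisor in a
multiple of the polarization. Charles--Mongardi--Pacienza \cite{CMP} found such
divisors on manifolds of $\mathrm{K3}^{[n]}$-type, for all polarizations if
$n=3$ and with finitely many exceptional types for each $n$.
Lehn--Mongardi--Pacienza \cite{LMP23} developed the deformation theory of
rational curves on singular symplectic varieties, and settled infinitely many
components of the polarized moduli space of $\OG_6^s$-type. Bertini--Grossi
\cite{BG22} settled all of them.

The proof in \cite{BG22} has three steps. First, the existence theorem of
\cite{CMP} is applied to the $\mathrm{K3}^{[3]}$-type double cover of a singular
moduli space of sheaves, constructed by Mongardi--Rapagnetta--Sacc\`a
\cite{MRS18}. Next, the components of the polarized moduli space are classified
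by means of the monodromy group \cite{MR21}, and the invariants of each are
realized on a moduli space of sheaves. Finally, the rational curves are deformed
using \cite{LMP23}. Floccari--Fu \cite[Theorem 4.1]{FF25} have since observed
that the double cover exists for every variety of $\OG_6^s$-type. This allows one
to skip the last two steps (compare \cite[\S5]{BMP25}), but the result is then
still deduced, through the cover, from the same theorem for
$\mathrm{K3}^{[3]}$-type.

\subsection{Main results}
We give a direct proof of the theorem of Bertini--Grossi.

\begin{theorem}[{\cite[Theorem 1.1]{BG22}}]\label{thm:main}
If $X$ is a primitive symplectic variety of $\OG_6^s$-type and $h$ is a
polarization on $X$, then some positive multiple of $h$ is the first Chern class
of a uniruled divisor.
\end{theorem}

The symplectic resolution $Y$ of $X$ comes with one uniruled divisor, the
exceptional divisor $E$. If $X$ has Picard rank one, it is enough to find
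\emph{any other} uniruled prime divisor on $Y$, since its image in $X$ is
automatically proportional to $h$. Let $2d$ be the square of $h$. If $d$ is not
a perfect square, Pell's equation gives a second exceptional divisor. If $d$ is
a perfect square, then $Y$ is fibred in abelian threefolds, and multiplication
on the fibres moves $E$. Every polarized $X$ is a limit of varieties of Picard
rank one, and limits of uniruled divisors are uniruled.

All three steps of \cite{BG22} are thereby avoided, and no existence theorem for
ample uniruled divisors is used in any deformation type. Apart from the structure
of O'Grady's resolution, our one input specific to $\OG_6$ is
Theorem~\ref{thm:MR}, on classes of square $\le 0$ on the smooth manifolds.
Mongardi--Rapagnetta derive it, by general deformation results, from the
monodromy computation that is also used in \cite{BG22}.

The closest argument we know is due to Denisi. Following Kov\'acs \cite{Kov94},
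he uses Pell's equation to pass from an exceptional class to a second
exceptional class or to an isotropic one \cite[Proposition 1.3]{Den}. He also
finds uniruled divisors of negative square on singular $\QQ$-factorial varieties
with an ihs resolution of Picard rank at least three \cite[Corollary 1.10]{Den}.
We need Picard rank two, where a second exceptional divisor may not exist. To
cover that case we borrow the idea of moving rational curves by fibrewise
multiplication, which is familiar from the work of Bogomolov--Tschinkel
\cite{BT00} on elliptic K3 surfaces. What we add is the observation that $E$ must
move because it is normal, and that the two cases together give the theorem. The
passage to the limit is classical, as in \cite{MM83}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:rankone} treats Picard rank one. In Section~\ref{sec:limit} we
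prove Theorem~\ref{thm:main} and comment on the smooth case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Primitive symplectic varieties and O'Grady's resolution}
We work over $\CC$, and deformations are taken through compact K\"ahler
varieties. A normal compact K\"ahler variety $X$ with rational singularities is
\emph{primitive symplectic} if $\HH^1(X,\mathcal O_X)=0$ and the holomorphic
$2$-forms on its smooth locus are the multiples of one symplectic form. A
\emph{polarization} is a primitive class $h=c_1(H)$ with $H$ ample.

\begin{definition}
A prime divisor $D$ on a projective variety is \emph{uniruled} if there is a
dominant rational map $\PP^1\times T\dashrightarrow D$ with $\dim T=\dim D-1$.
Equivalently, a general point of $D$ lies on a rational curve contained in $D$.
An effective divisor is \emph{uniruled} if all its components are.
\end{definition}

This is the usual convention for reducible divisors, see \cite{MP23}. It is also
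the sense in which Theorem~\ref{thm:main} is proved in \cite{BG22}: the divisor
there is supplied by \cite[Theorem 1.1]{LMP23}, and may break up on special
fibres.

\begin{theorem}[O'Grady, Lehn--Sorger, Rapagnetta, Perego--Rapagnetta]
\label{thm:res}
Let $X$ be projective of $\OG_6^s$-type, and let $\pi\colon Y\to X$ be the
blow-up of its reduced singular locus $\Sigma$.
\begin{enumerate}
\item $Y$ is a projective ihs manifold of $\OG_6$-type, and the exceptional
divisor $E$ is prime.
\item There is a finite set $\Omega\subset\Sigma$ such that
$\Sigma\smallsetminus\Omega$ is smooth, $E$ is a $\PP^1$-bundle over
$\Sigma\smallsetminus\Omega$, and $\dim\pi^{-1}(\Omega)=3$.
\item The map $\pi^*$ is an injection of Hodge structures on $\HH^2$. With
respect to the Beauville--Bogomolov--Fujiki form $q$ of $Y$, which is even,
\[
\HH^2(Y,\ZZ)=\pi^*\HH^2(X,\ZZ)\oplus_\perp\ZZ e,
\qquad [E]=2e,\qquad q(e)=-2 .
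\]
\end{enumerate}
\end{theorem}

For $K_6$, items (1) and (2) are in \cite{OG03,LS06} and are recalled in
\cite[\S2]{MRS18}; item (3) is \cite[Theorems 3.3.1 and 3.5.1]{Rap07} with
\cite[Theorem 1.7]{PR13}. They pass to $X$ because, in a locally trivial family,
blowing up the singular locus is locally a product construction and so gives a
simultaneous resolution; see also \cite[Remark 3.2]{FF25}.

By (2), the divisor $E$ is uniruled. It is also \emph{normal} by Serre's
criterion, being a five-dimensional hypersurface in a manifold with singular
locus of dimension at most three. We write $h$ also for $\pi^*h$.

\begin{remark}\label{rem:push}
Let $D$ be a uniruled divisor on $Y$ of class $ah+be$, with $a,b\in\ZZ$. Line
bundles on $Y$ are determined by their first Chern class, so
$2D\sim 2a\,\pi^*H+bE$. Hence $2\pi_*D\in|2aH|$. This divisor is uniruled, as
its components are birational to components of $D$. Moreover $a>0$ if $D$ has a
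component other than $E$, since then $\pi_*D\neq0$.
\end{remark}

\subsection{Cones and fibrations on ihs manifolds}
Let $Y$ be an ihs manifold with K\"ahler cone $\mathcal K_Y$. The positive cone
$\mathcal C_Y$ is the component of $\{q>0\}\subset\HH^{1,1}(Y,\RR)$ containing
$\mathcal K_Y$. We denote by $\BK_Y$ the closure of the union of the open cones
$\varphi^*\mathcal K_{Y'}$, where $\varphi\colon Y\dashrightarrow Y'$ runs over
the bimeromorphic maps to ihs manifolds. The divisibility $\divi(\delta)$ of a
non-zero integral class is the positive generator of $q(\delta,\HH^2(Y,\ZZ))$.

\begin{theorem}[{\cite[Propositions 4.2 and 2.1]{Huy03}}]\label{thm:Huy}
Let $Y$ be an ihs manifold.
\begin{enumerate}
\item If $\beta\in\mathcal C_Y\smallsetminus\BK_Y$, there is a uniruled prime
divisor $D$ with $q(\beta,[D])<0$.
\item If $\varphi^*\mathcal K_{Y'}$ meets $\mathcal K_Y$, then $\varphi$ is an
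isomorphism.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2, Corollary 1.3 and \S7]{MR21}}]\label{thm:MR}
Let $Y$ be an ihs manifold of $\OG_6$-type, and set
\begin{align*}
W&=\{\delta\in\NS(Y): q(\delta)\in\{-2,-4\},\ \divi(\delta)=2\},\\
W'&=W\cup\{\delta\in\NS(Y): q(\delta)=-2\}.
\end{align*}
\begin{enumerate}
\item $\BK_Y$ is the closure of a connected component of
$\mathcal C_Y\smallsetminus\bigcup_{\delta\in W}\delta^\perp$, and
$\mathcal K_Y$ is a connected component of
$\mathcal C_Y\smallsetminus\bigcup_{\delta\in W'}\delta^\perp$.
\item If $\NS(Y)$ contains a non-zero isotropic class, then some ihs manifold
bimeromorphic to $Y$ has a fibration over $\PP^3$ whose general fibre is an
abelian threefold.
\end{enumerate}
\end{theorem}

\section{Uniruled divisors in Picard rank one}\label{sec:rankone}

\subsection{Fibrewise multiplication}
The following lemma involves no symplectic geometry.

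\begin{lemma}\label{lem:mult}
Let $g\colon Y\to B$ be a surjective morphism of smooth projective varieties
whose general fibre is an abelian variety of dimension $n\ge2$. Let $E\subset Y$
be a normal uniruled prime divisor which is ample on the generic fibre. Then $Y$
contains a uniruled prime divisor different from $E$.
\end{lemma}

\begin{proof}
Let $F$ be the generic fibre, defined over $K=\CC(B)$, and let $z_1,\dots,z_r$
be a Galois orbit in $F(\overline K)$. Choose an origin on $F_{\overline K}$
and put
\[
\mu(x)=(r+1)x-z_1-\dots-z_r .
\]
The coefficients add up to $1$, so $\mu$ does not depend on the origin. It
therefore commutes with the Galois action, and descends to a finite \'etale
morphism $\mu\colon F\to F$ of degree $(r+1)^{2n}>1$.

The divisor $Z=E|_F$ is ample, prime and normal. Its pullback $\mu^*Z$ is normal
because $\mu$ is \'etale, and connected because it is ample and $n\ge2$. So
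$\mu^*Z$ is prime. If $\mu(Z)=Z$, then $Z\subset\mu^*Z$, hence $Z=\mu^*Z$. This
gives $(Z^n)=\deg(\mu)\,(Z^n)$, which is impossible as $(Z^n)>0$. Thus the
closure $D$ of $\mu(Z)$ in $Y$ is a prime divisor different from $E$. It is
uniruled, because $\mu$ induces a dominant generically finite map
$E\dashrightarrow D$.
\end{proof}

\subsection{A second uniruled divisor on the resolution}

\begin{proposition}\label{prop:second}
Let $(X,h)$ be a polarized variety of $\OG_6^s$-type with $\NS(X)=\ZZ h$. Then
its resolution $Y$ contains a uniruled prime divisor different from $E$.
\end{proposition}

\begin{proof}
The class $h$ is big and nef on $Y$, so $h\in\mathcal C_Y$ and $q(h)=2d$ with
$d$ a positive integer. By Theorem~\ref{thm:res}(3) we have $\divi(e)=2$ and
\[
\NS(Y)=\ZZ h\oplus\ZZ e,\qquad q(ah+be)=-2(b^2-da^2).
\]

\emph{Case 1: $d$ is not a square.} Take positive integers $x,y$ solving Pell's
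equation $x^2-4dy^2=1$, and set
\[
\delta=2yh-xe,\qquad \alpha=xh-2dy\,e .
\]
Then $q(\delta)=-2$, and $\delta$ pairs evenly with every integral class, so
$\delta\in W$. By Theorem~\ref{thm:MR}(1), the cone $\BK_Y$ lies on one side of
$\delta^\perp$. We have
\[
q(\alpha)=2d,\qquad q(\alpha,h)=2dx,\qquad q(\alpha,\delta)=0,\qquad
q(\alpha,e)=4dy>0 ,
\]
so $\alpha\in\mathcal C_Y\cap\delta^\perp$. Moving $\alpha$ slightly to the
other side of $\delta^\perp$, we get $\beta\in\mathcal C_Y\smallsetminus\BK_Y$
with $q(\beta,e)>0$. Theorem~\ref{thm:Huy}(1) gives a uniruled prime divisor $D$
with $q(\beta,[D])<0$, and so $D\neq E$.

\emph{Case 2: $d=k^2$.} The integer $b^2-(ka)^2$ is never $2$, and is $1$ only
for $(a,b)=(0,\pm1)$. Hence $W=W'=\{\pm e\}$, and $\BK_Y$ is the closure of
$\mathcal K_Y$ by Theorem~\ref{thm:MR}(1). Every open cone
$\varphi^*\mathcal K_{Y'}$ then meets $\mathcal K_Y$, so by
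Theorem~\ref{thm:Huy}(2) every ihs manifold bimeromorphic to $Y$ is isomorphic
to $Y$. As $h-ke$ is isotropic, Theorem~\ref{thm:MR}(2) gives a fibration
$g\colon Y\to\PP^3$ in abelian threefolds.

The class $f=c_1(g^*\mathcal O(1))$ is nef and non-zero, while $q(e)<0$. So $f$
and $e$ form a basis of $\NS(Y)_\QQ$. Since $g^*\mathcal O(1)$ is trivial on the
generic fibre $F$, an ample class of $Y$ restricts to a rational multiple of the
effective divisor $E|_F$. Thus $E|_F$ is ample, and Lemma~\ref{lem:mult}
applies.
\end{proof}

By Remark~\ref{rem:push}, this proves Theorem~\ref{thm:main} in Picard rank one,
with a divisor whose support is irreducible.

\section{Specialization}\label{sec:limit}

\subsection{Polarized deformations}\label{subsec:family}
Let $(X,h)$ be any polarized variety of $\OG_6^s$-type, with $h=c_1(H)$. By
\cite[\S4 and Proposition 5.5]{BL22}, the pair $(X,H)$ has a locally trivial
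deformation whose base $S$ is identified, by the period map, with an open subset
of the smooth quadric $\{q=0\}$ in $\PP(h^\perp)\subset\PP(\HH^2(X,\CC))$. We
take for $S$ a ball so small that the deformations $H_s$ of $H$ are ample and
the simultaneous resolution embeds in $\PP^N\times S$.

An integral class not proportional to $h$ is of type $(1,1)$ only along a proper
hyperplane section of $S$. Choose a disc $\Delta\subset S$ through the origin
and through a point outside these countably many sections. We obtain a smooth
family
\[
\mathcal Y\subset\PP^N\times\Delta
\]
of resolutions $Y_s\to X_s$, with exceptional divisors $E_s$, such that $X_0=X$
and $\NS(X_t)=\ZZ h$ for all but countably many $t\in\Delta$. The classes $h$
and $e$ are constant in this family.

\subsection{Main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the family of \S\ref{subsec:family}. For an integer $c\ge1$, let
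$R_c\subset\mathcal Y$ be the union of the rational curves of degree at most $c$
contained in fibres. The space of $1$-cycles of degree at most $c$ in the fibres
is proper over $\Delta$, and those with rational components form a closed
analytic subset of it (see \cite[\S II.2]{Kol96}). So $R_c$ is a closed analytic
subset of $\mathcal Y$, by the proper mapping theorem.

The set $R_c$ contains no fibre, since $Y_s$ has trivial canonical bundle and is
therefore not uniruled. It follows that \emph{every prime divisor $P$ of $Y_s$
contained in $R_c$ is uniruled}. Indeed, $P$ is a component of $R_c\cap Y_s$. A
general point of $P$ lies on no other component, so a rational curve of degree
at most $c$ through it is contained in $P$.

For uncountably many $t$, Proposition~\ref{prop:second} gives a uniruled prime
divisor $P_t\neq E_t$ of $Y_t$. Each $P_t$ lies in some $R_c$, and the sets
$R_c$ have countably many irreducible components in all. Hence one such
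component $\mathcal D$ contains $P_t$ and $P_{t'}$ for some $t\neq t'$. Then
$P_t\subsetneq\mathcal D\subsetneq\mathcal Y$, so $\mathcal D$ is a divisor in
the seven-dimensional manifold $\mathcal Y$. By the previous paragraph, its
restriction $D_s=\mathcal D|_{Y_s}$ is a uniruled divisor for every
$s\in\Delta$.

The class of $D_s$ is the restriction of $c_1(\mathcal O(\mathcal D))$, so it
does not depend on $s$. Taking $s=t$, we see that it equals $ah+be$ for some
integers $a,b$. As $D_t$ contains $P_t$, Remark~\ref{rem:push} gives $a>0$. The
same remark, applied to $D_0$, shows that $2\pi_*D_0$ is a uniruled divisor in
$|2aH|$.
\end{proof}

\subsection{The smooth case}
Since $E$ is uniruled, the pullback to $Y$ of the divisor just constructed is
again uniruled. However, a very general polarized manifold of $\OG_6$-type has
Picard rank one, and so has no exceptional divisor to start from. Like the proof
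in \cite{BG22}, ours does not treat these manifolds.

\end{document}
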